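\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eqs}{\simeq}
\newcommand{\neqs}{\not\simeq}
\newcommand{\deqs}{\mathrel{\dot\simeq}}
\newcommand{\ans}[2]{\langle #1,\ #2\rangle}
\newcommand{\ite}{\mathsf{ite}}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\suc}{\mathsf{s}}
\newcommand{\on}{\mathsf{on}}
\newcommand{\live}{\mathsf{live}}
\newcommand{\TSUP}{\textup{\textsf{TSUP}}}
\newcommand{\SUPRA}{\textup{\textsf{SUPRA}}}

\begin{document}
\title{Completeness of Synthesis using Superposition with Arbitrary
Orderings, Selection, and Redundancy Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Completeness of Synthesis with Arbitrary Orderings and Selection}
\institute{}
\maketitle

\begin{abstract}
Deductive synthesis builds a program from a proof of its specification. The
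specification may mention uncomputable symbols, which the program has to avoid.
Hajdu, Hozzov\'a, Kov\'acs and Wagner gave a superposition calculus that finds a
recursion-free program whenever one exists, provided that uncomputable terms
are larger than computable ones, the maximal literals are selected, and an
abstraction rule is applied exhaustively. We give a calculus that needs none of
these conditions. It is sound and complete for every simplification order, every
selection function, and standard redundancy elimination. Its programs, written
with auxiliary definitions, are linear in the size of the refutation, and its
refutations can be exponentially shorter. For recursive programs over the
natural numbers, the calculus is complete relative to provability by induction.
Completeness under realizability alone is attainable when all ground numerical
terms are computable, and fails for every algorithm once a single uncomputable
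numerical constant is allowed.
\end{abstract}

\section{Introduction}\label{sec:intro}

A synthesis problem asks for a program that computes, from inputs $\bar x$, a
witness for $y$ in a formula $\forall\bar x\exists y.F[\bar x,y]$. In the setting
of~\cite{SynSat,Z3Syn}, the signature is divided into \emph{computable} symbols,
which the program may use, and \emph{uncomputable} ones, which occur only in the
specification. A superposition prover can solve such problems by attaching a
partial program to each clause it derives~\cite{SynSat}.

Hajdu, Hozzov\'a, Kov\'acs and Wagner~\cite{HHKW} showed that the calculus
of~\cite{SynSat} can miss a solution. They designed the calculus \SUPRA{} and
proved that it finds a recursion-free program whenever there is one. Their
theorem has three hypotheses: (a)~the term order is \emph{partitioned}, that is,
every uncomputable ground term is larger than every computable one; (b)~the
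selected literals are the maximal ones; (c)~an abstraction rule $\mathsf{Abs}$
is applied exhaustively before any other inference. These hypotheses exclude
negative literal selection and most Knuth--Bendix orders with finite weights.
Further, although~\cite{HHKW} defines saturation up to redundancy, its proof takes
the conclusion of each inference it needs to be present in the saturated set.
Whether completeness extends to recursive programs is left open there.

\paragraph{Motivating Example.}
The following problem is modelled on the workshop example of~\cite{HHKW}. A
switch $x$ routes a signal to one of two ports. Port $a$ is live if the switch is
on, and port $b$ is live otherwise. We want a live port, but $\live$ is
uncomputable:
\begin{equation}\label{eq:ports}
\forall x\exists y.\,\bigl((x\eqs\on\to\live(a))\land(x\neqs\on\to\live(b))
\bigr)\to\live(y).
\end{equation}
The program ``if $x\eqs\on$ then $a$ else $b$'' is a solution. A prover that
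resolves on $x\eqs\on$ first obtains $\live(a)\lor\live(b)$. This clause
proves~\eqref{eq:ports}, but the case distinction that remains is on $\live$,
and \SUPRA{} cannot turn it into a program. Hypotheses (a) and (b) forbid this
order of inferences. Our calculus allows it and still finds the program
(Example~\ref{ex:ports}).\qed

\paragraph{\bf Synthesis as Refutation.}
We give every symbol an additional argument, its \emph{tag}, which names a
candidate output. Literals with tag $w$ describe a structure in which $w$ is a
wrong output. One clause per sort says that all these structures agree on
computable tests. The resulting clause set is unsatisfiable exactly if a program
exists. Every inference from it can be given a program fragment, so programs
never block an inference, and the completeness theorem of ordinary superposition
applies unchanged. Using one copy of the specification per output is an idea from
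Boolean synthesis~\cite{JLH,Hofferek}, and our way of combining fragments has a
propositional precursor in~\cite{SudaGleiss,SSWZ}; see Section~\ref{sec:related}.

Section~\ref{sec:prelim} recalls superposition, and Section~\ref{sec:problem}
states the synthesis problem. \emph{Our contributions} are the following.
\begin{itemize}
\item We introduce tagged superposition, \TSUP{} for short. We prove it sound and
show that a refutation yields a program of linear size
(Section~\ref{sec:calculus}).
\item We prove that \TSUP{} is complete without (a)--(c) and under standard
redundancy elimination, also for infinite sets of axioms. It is enough that some
program with arbitrary loops or recursion solves the specification
(Section~\ref{sec:complete}).
\item We give specifications on which \SUPRA{} needs $2^n$ clauses for every
partitioned order, while \TSUP{} needs $O(n)$ (Section~\ref{sec:separation}).
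\item We answer the question of~\cite{HHKW} on recursive programs over the
natural numbers. Completeness holds relative to induction, and under
realizability alone it is impossible in general (Section~\ref{sec:recursion}).
\end{itemize}
Sections~\ref{sec:related} and~\ref{sec:summary} discuss related and future work.
Proofs omitted from the main text are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{First-order Logic.}
We use many-sorted first-order logic over a countable signature $\Sigma$. The
only predicate is equality $\eqs$, and an atom $P(\bar t)$ stands for
$P(\bar t)\eqs\top$. The symbol $\deqs$ is either $\eqs$ or $\neqs$, and the two
sides of a literal are unordered. Clauses are multisets of literals, and
$\square$ is the empty clause. The notation $s[l]$ marks one occurrence of $l$ in
$s$. We write $M(\tau)$, $M(f)$ and $M(t)$ for the interpretations of a sort, a
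symbol and a ground term in a structure $M$.

\paragraph{Superposition and Redundancy.}
A \emph{simplification order} $\succ$ is a well-founded order on terms that is
closed under contexts and substitutions, is total on ground terms, and puts a
term above its proper subterms. It extends to literals and clauses by the usual
multiset constructions. Lexicographic path orders (LPOs) and Knuth--Bendix orders
(KBOs) are examples. A \emph{selection function} selects a possibly empty set of
negative literals in each clause. The two parameters determine the \emph{ordered}
inferences of the superposition calculus, recalled in Figure~\ref{fig:rules}.

A clause is \emph{redundant} in a set $S$ if each of its ground instances follows
from smaller ground instances of $S$. An ordered inference is redundant in $S$
if, for each of its ordered ground instances, the conclusion follows from ground
instances of $S$ smaller than the rightmost premise. A \emph{derivation} is a
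sequence $S_0,S_1,\dots$ in which $S_{i+1}$ arises by adding consequences of
$S_i$ and deleting clauses that are redundant in $S_{i+1}$ or are proper
instances of a clause in $S_{i+1}$. It is \emph{fair} if every ordered inference
whose premises persist from some point on is redundant in $\bigcup_iS_i$, for
which it suffices to add its conclusion. The set $S_0$ may be infinite; a prover
then activates its clauses one at a time. We use the following theorem as a
black box.

\begin{proposition}[\cite{BG94,WTRB}]\label{prop:BG}
For every simplification order and selection function, every fair derivation from
an unsatisfiable set of clauses contains $\square$.
\end{proposition}

\section{The Synthesis Problem}\label{sec:problem}

We follow~\cite{HHKW}, but allow infinitely many axioms.

\begin{definition}[Specification]
A \emph{specification} is a triple $\Lambda=\langle\Sigma_c,\Ax,F[y]\rangle$,
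where $\Sigma_c\subseteq\Sigma$ is the set of \emph{computable} symbols, $\Ax$ is
a set of sentences, and $F[y]$ is a formula whose only free variable $y$ has the
\emph{output sort} $o$. An expression is \emph{computable} if all its symbols
are.
\end{definition}

The specification $\langle\Sigma_c,\forall\bar x\exists y.F[\bar x,y]\rangle$
of~\cite{HHKW} is the case $\Ax=\emptyset$, with the inputs $\bar x$ replaced by
fresh computable constants $\bar\alpha$. We assume that every sort has a
computable constant.\footnote{Otherwise we add a fresh one. A solution that
contains it is correct for all its values, so it plays the role of the free
variables that~\cite{HHKW} allows in solutions.}

\begin{definition}[Program term, solution]
\emph{Program terms} are the computable terms and the conditionals
$\ite(p_1\eqs p_2,q_1,q_2)$ built from program terms. A ground program term $p$
is a \emph{solution} for $\Lambda$ if $\Ax\models F[p]$. If there is a solution,
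$\Lambda$ is \emph{realizable}.
\end{definition}

In~\cite{HHKW}, conditions contain no conditionals. This form is reached by
repeatedly replacing $\ite(\ite(E,p_1,p_2)\eqs p,q_1,q_2)$ with
$\ite(E,\ite(p_1\eqs p,q_1,q_2),\ite(p_2\eqs p,q_1,q_2))$. We also need a more
liberal notion of program.

\begin{definition}[Procedure]
A \emph{procedure} asks a sequence of questions ``does $s\eqs t$ hold?'' about
computable ground terms, and may eventually return a computable ground term of
sort $o$. Each action is a function of the earlier replies. The procedure is
\emph{effective} if a Turing machine computes this function. It \emph{solves}
$\Lambda$ on a class of structures if, on each $M$ in the class, it returns a
term $t$ with $M\models F[t]$.
\end{definition}

Every deterministic program, with any loops or recursion, is an effective
procedure if it accesses data only through computable symbols and equality tests.
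The run of a procedure on $M$ depends only on the \emph{diagram} $\Diag(M)$, the
set of computable ground literals true in $M$.

\paragraph{Clausification.}
Let $N_0$ be a clausal form of $\Ax\cup\{\neg F[y]\}$ in which $y$ is kept as a
parameter. Its signature $\Sigma^+$ extends $\Sigma$ by Skolem and definition
symbols, which are uncomputable. A $\Sigma^+$-structure $M$ \emph{rejects}
$m\in M(o)$ if it satisfies $N_0$ under all assignments that map $y$ to $m$.
Clausification guarantees, for every $\Sigma$-structure $M$ and $m\in M(o)$:
\begin{equation}\label{eq:cnf}
M\models\Ax\text{ and }M\not\models F[m]
\iff\text{some expansion of $M$ rejects $m$.}
\end{equation}

\section{Superposition with Tags}\label{sec:calculus}

We first define the initial clauses and rules of \TSUP{}
(Section~\ref{sec:rules}), and then the meaning of the programs attached to
clauses (Section~\ref{sec:sound}).

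\subsection{The \TSUP{} Calculus}\label{sec:rules}

\begin{definition}[Tagged signature]
For each sort $\tau$ of $\Sigma^+$, the \emph{tagged signature} has the
\emph{data sort} $\tau$ and a new \emph{code sort} $\tau^\circ$. Its symbols are:
\begin{enumerate}
\item $f^\circ:\tau_1^\circ\times\dots\times\tau_n^\circ\to\tau^\circ$ for each
computable $f:\tau_1\times\dots\times\tau_n\to\tau$;
\item $f:o^\circ\times\tau_1\times\dots\times\tau_n\to\tau$ for each
$f:\tau_1\times\dots\times\tau_n\to\tau$ in $\Sigma^+$;
\item $\iota:o^\circ\times\tau^\circ\to\tau$ and $\rho:o^\circ\times\tau\to\tau$
for each sort $\tau$.
\end{enumerate}
\end{definition}

Terms of code sorts are called \emph{codes}. We identify them with computable
terms and omit $^\circ$ on symbols. The first argument of a non-variable data
term is its \emph{tag}. We write it as a superscript, as in $f^w(\bar t)$,
$\iota^wX$ and $\rho^wx$. Informally, $\iota^wX$ is the value of the code $X$ in
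a structure that rejects $w$, and $\rho^w$ maps into the domain of that
structure.

For a $\Sigma^+$-term $t$, define $t^w$ by
\[
y^w=\iota^ww,\qquad x^w=x\ \text{ for variables }x\ne y,\qquad
f(t_1,\dots,t_n)^w=f^w(t_1^w,\dots,t_n^w).
\]
For a clause $C$, we obtain $C^w$ by replacing each side $t$ of each literal with
$t^w$, except that a side which is a variable $x\ne y$ is replaced with
$\rho^wx$.

\begin{definition}[Answer clause, initial set]\label{def:initial}
An \emph{answer clause} $\ans Cp$ consists of a clause $C$ over the tagged
signature and a program term $p$ of the output sort, built from codes. The
\emph{initial set} $N(\Lambda)$ consists of the following answer clauses, where
$w,v,X,Y,X_i$ are code variables:
\[
\begin{array}{l@{\quad}l@{\quad}l}
(\mathsf{Spec})&\ans{C^w}{w}&\text{for }C\in N_0,\\[2pt]
(\mathsf{Eval})&\ans{f^w(\iota^wX_1,\dots,\iota^wX_n)\eqs
  \iota^wf(X_1,\dots,X_n)}{w}&\text{for }f\in\Sigma_c,\\[2pt]
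(\mathsf{Dom})&\ans{\rho^wf^w(\bar x)\eqs f^w(\bar x)}{w}
  &\text{for }f\in\Sigma^+,\\[2pt]
(\mathsf{Link})&\ans{\iota^wX\neqs\iota^wY\lor\iota^vX\eqs\iota^vY}
  {\ite(X\eqs Y,v,w)}&\text{for each sort.}
\end{array}
\]
\end{definition}

For finite specifications, $N(\Lambda)$ is linear in the size of $N_0$ and
$\Sigma^+$. The rules of \TSUP{} are in Figure~\ref{fig:rules}. The next lemma
shows that the tag mentioned in $\mathsf{Sup}$ always exists.

\begin{figure}[t]
\[
\begin{array}{r@{\ \ }c@{\quad}l}
(\mathsf{Sup})&
\dfrac{\ans{\underline{l\eqs r}\lor C}{p}\qquad
       \ans{\underline{s[l']\deqs t}\lor D}{q}}
      {\ans{s[r]\deqs t\lor C\lor D}{\ite(p\eqs w,q,p)}\sigma}&
\begin{array}{@{}l}l\sigma=l'\sigma,\\ w\text{ is the tag of }l\eqs r\end{array}
\\[4ex]
(\mathsf{EqRes})&
\dfrac{\ans{\underline{s\neqs t}\lor C}{p}}{\ans Cp\sigma}&s\sigma=t\sigma
\\[4ex]
(\mathsf{EqFac})&
\dfrac{\ans{\underline{s\eqs t}\lor l\eqs r\lor C}{p}}
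      {\ans{t\neqs r\lor l\eqs r\lor C}{p}\sigma}&s\sigma=l\sigma
\\[4ex]
(\mathsf{Inst})&
\dfrac{\ans Cp}{\ans D{p\sigma}}&
\begin{array}{@{}l}D\text{ and }C\sigma\text{ have the}\\
\text{same set of literals}\end{array}
\end{array}
\]
\caption{Rules of \TSUP; premises are renamed apart. An inference by one of the
first three rules is \emph{ordered} if the following hold. (1)~$\sigma$ is a most
general unifier. (2)~Each underlined literal is selected, or its premise has no
selected literal and it is maximal there after applying $\sigma$ (strictly so for
positive literals in $\mathsf{Sup}$). (3)~In $\mathsf{Sup}$ and $\mathsf{EqFac}$,
$t\sigma\not\succeq s\sigma$. (4)~In $\mathsf{Sup}$, $l'$ is not a variable,
$r\sigma\not\succeq l\sigma$, and after applying $\sigma$ the left clause is not
greater than or equal to the right one.}
\label{fig:rules}
\end{figure}

\begin{lemma}\label{lem:tags}
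In every literal derivable from $N(\Lambda)$, both sides are non-variable data
terms with the same tag. We call it the \emph{tag of the literal}.
\end{lemma}

A \emph{\TSUP{} derivation} is a sequence of sets of answer clauses that starts
with $N(\Lambda)$, adds only answer clauses obtained by finitely many
applications of the rules, and becomes a derivation in the sense of
Section~\ref{sec:prelim} when answers are erased. It is \emph{fair} if that
derivation is. Thus redundancy ignores answers, and only ordered inferences are
ever required. The other inferences are available for simplification.
Demodulation is a case of $\mathsf{Sup}$, condensation and removal of duplicate
literals are cases of $\mathsf{Inst}$, and subsumption resolution combines
$\mathsf{Sup}$, $\mathsf{EqRes}$ and $\mathsf{Inst}$.

No rule has a side condition on answers. Hence every run of an ordinary prover
with these inferences and simplifications, started on the clauses of
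$N(\Lambda)$, can be annotated to a \TSUP{} derivation.

\subsection{Soundness and Program Size}\label{sec:sound}

Roughly, $\ans Cp$ says that if $p$ is a wrong output, then $C$ has a true
literal whose tag equals $p$. To make this precise, we interpret the tagged
signature in disjoint copies of one structure.

Let $W$ be the set of ground codes of sort $o^\circ$, and let $M$ be a
$\Sigma^+$-structure. Fix an element $d_\tau\in M(\tau)$ for each sort $\tau$.
The structure $M^*$ interprets codes freely, that is, each ground code denotes
itself, and it interprets the data sort $\tau$ as $W\times M(\tau)$. For
$w\in W$, let $\pi_w(v,m)$ be $m$ if $v=w$, and $d_\tau$ otherwise. In $M^*$,
\begin{gather*}
f^w(e_1,\dots,e_n)=\bigl(w,\,M(f)(\pi_we_1,\dots,\pi_we_n)\bigr),\\
\iota^wc=(w,M(c)),\qquad\rho^we=(w,\pi_we).
\end{gather*}
An assignment $\beta$ in $M^*$ maps code variables to ground codes. So a code or
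an answer $p$ has a value $[p]=M(p\beta)$ in $M$.

\begin{definition}[Semantics of answer clauses]\label{def:valid}
Given $M$ and $\beta$, a literal with tag $w$ \emph{holds for} $m\in M(o)$ if it
is true in $M^*$ under $\beta$ and $[w]=m$. An answer clause $\ans Cp$ is
\emph{valid} if, for all $M$ and $\beta$ such that $M$ rejects $[p]$, some
literal of $C$ holds for $[p]$.
\end{definition}

\begin{theorem}[Soundness]\label{thm:sound}
The answer clauses in $N(\Lambda)$ are valid, and the rules of \TSUP{} preserve
validity. If $\ans\square p$ is valid, then every program term obtained from $p$
by substituting ground codes for its variables is a solution for $\Lambda$.
\end{theorem}

Answers written out as trees can grow exponentially. Naming them avoids this. The
\emph{size} of a refutation is the number of symbol occurrences in its initial
clauses, instantiated premises and conclusions, not counting answers.

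\begin{corollary}[Program Size]\label{cor:size}
Every \TSUP{} refutation of $N(\Lambda)$ yields a solution, given as a list of
non-recursive function definitions, whose size is linear in the size of the
refutation.
\end{corollary}

Our results hold for all simplification orders on the tagged signature. By the
next lemma, this covers every order on the original terms, partitioned or not.

\begin{lemma}\label{lem:order}
Every simplification order $\succ$ on $\Sigma^+$-terms induces a simplification
order $\succ'$ on the tagged signature such that $s\succ t$ implies
$s^w\succ't^w$.
\end{lemma}

\begin{example}\label{ex:ports}
Consider~\eqref{eq:ports} with input constant $\alpha$, and the order induced by
the LPO with $\alpha\gg\on\gg\live\gg b\gg a\gg\top$. This order makes us resolve
on the switch first. Write $T^w$ for $\iota^w\alpha\eqs\iota^w\on$ and $L^w(c)$
for $\live^w(\iota^wc)\eqs\iota^w\top$. Lines 1--3 below are the $\mathsf{Spec}$
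clauses after demodulation with $\mathsf{Eval}$. Each later line is obtained by
$\mathsf{Sup}$ followed by $\mathsf{EqRes}$. We shorten $\ite(w\eqs w,q,p)$ to
$q$, and $\ite(p\eqs w,w,p)$ to $p$.
\[
\begin{array}{r@{\quad}l@{\qquad}l}
1&\ans{\neg T^v\lor L^v(a)}{v}\\
2&\ans{T^w\lor L^w(b)}{w}\\
3&\ans{\neg L^w(w)}{w}\\
4&\ans{T^v\lor L^w(b)}{\ite(\alpha\eqs\on,v,w)}&\text{from 2 and }\mathsf{Link}\\
5&\ans{L^v(a)\lor L^w(b)}{\ite(\alpha\eqs\on,v,w)}&\text{from 4 and 1}\\
6&\ans{L^v(a)}{\ite(\alpha\eqs\on,v,b)}&\text{from 5 and 3}\\
7&\ans{\square}{\ite(\alpha\eqs\on,a,b)}&\text{from 6 and 3}
\end{array}
\]
Line 5 corresponds to $\live(a)\lor\live(b)$. Its literals have different tags,
so they can be matched with different outputs.\qed
\end{example}

\section{Completeness of \TSUP}\label{sec:complete}

We now state our main result. The implication from (i) to (iv) is the
counterpart of~\cite[Theorem~2]{HHKW} without hypotheses (a)--(c).

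\begin{theorem}[Completeness]\label{thm:complete}
Let $\Lambda$ be a specification. Take any simplification order, any selection
function, and any fair \TSUP{} derivation from $N(\Lambda)$. The following are
equivalent.
\begin{enumerate}
\item[(i)] $\Lambda$ is realizable.
\item[(ii)] Some procedure, effective or not, solves $\Lambda$ on all models of
$\Ax$.
\item[(iii)] The set of clauses of $N(\Lambda)$ is unsatisfiable.
\item[(iv)] The derivation contains an answer clause $\ans\square p$.
\end{enumerate}
In (iv), every ground instance of $p$ is a solution for $\Lambda$.
\end{theorem}

Theorem~\ref{thm:sound} leads from (iv) to (i), and Proposition~\ref{prop:BG}
from (iii) to (iv). The step that remains is from (ii) to (iii). For this we cut
a model of $N(\Lambda)$ into one structure per candidate output. Each candidate
is wrong in its own structure, and no computable test tells the structures apart.

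\begin{lemma}\label{lem:models}
If the clauses of $N(\Lambda)$ have a model, then there are $\Sigma^+$-structures
$M_w$ for $w\in W$, all with the same diagram, such that $M_w$ rejects $M_w(w)$.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:complete}]
(i)$\Rightarrow$(ii). Evaluating the conditions of a solution and returning the
leaf that is reached is a procedure.

(ii)$\Rightarrow$(iii). Suppose that the clauses are satisfiable, and take the
structures of Lemma~\ref{lem:models}. By~\eqref{eq:cnf}, $M_w\models\Ax$ and
$M_w\not\models F[w]$ for all $w\in W$. The set $W$ is not empty, and the
procedure has the same run on all $M_w$. So it returns one and the same $w\in W$
on all of them. This output is wrong on $M_w$, a contradiction.

(iii)$\Rightarrow$(iv). Erasing the answers gives a fair derivation from an
unsatisfiable set. It contains $\square$ by Proposition~\ref{prop:BG}.

(iv)$\Rightarrow$(i) and the last claim follow from Theorem~\ref{thm:sound}.\qed
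\end{proof}

\begin{remark}
A model of $N(\Lambda)$, or a fair derivation that ends without $\square$,
therefore certifies that no program solves $\Lambda$ on all models of $\Ax$, with
or without recursion.
\end{remark}

\section{An Exponential Separation from \SUPRA}\label{sec:separation}

Hypotheses (a) and (b) also affect the length of proofs. On ground clauses, they
force \SUPRA{} to eliminate all uncomputable symbols from a clause before it
introduces a conditional. This is expensive when uncomputable symbols name
intermediate results.

Take a sort $\mathsf{bit}$ with computable constants
$\top,\alpha_1,\dots,\alpha_n$ and uncomputable constants $u_0,\dots,u_n$, and an
output sort with computable constants $a,b$. Write $B_i$ for $\alpha_i\eqs\top$
and $U_i$ for $u_i\eqs\top$. For $1\le i\le n$, the following clauses say that
$U_i$ is the exclusive or of $B_i$ and $U_{i-1}$:
\[
\begin{array}{l@{\ \ }l@{\qquad}l@{\ \ }l}
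(\mathrm X1)&\neg U_i\lor B_i\lor U_{i-1},&
(\mathrm X2)&\neg U_i\lor\neg B_i\lor\neg U_{i-1},\\
(\mathrm X3)&U_i\lor\neg B_i\lor U_{i-1},&
(\mathrm X4)&U_i\lor B_i\lor\neg U_{i-1}.
\end{array}
\]
Let $G_n$ be the conjunction of these clauses and $\neg U_0$. The specification
$\Lambda_n$ has no axioms and asks for the parity of the inputs:
\[
F[y]\ =\ G_n\to\bigl((U_n\land y\eqs a)\lor(\neg U_n\land y\eqs b)\bigr).
\]
Its set $N_0$ consists of the clauses of $G_n$, $\neg U_n\lor y\neqs a$ and
$U_n\lor y\neqs b$.

\begin{theorem}[Separation]\label{thm:separation}
Let $n\ge1$.
\begin{enumerate}
\item For every partitioned order, every derivation of an answer clause
$\ans\square p$ from $\Lambda_n$ by \SUPRA{} with $\mathsf{Abs}$ contains at
least $2^n$ clauses, even if condensation is allowed.
\item For a suitable KBO and selection function, $N(\Lambda_n)$ has a \TSUP{}
refutation of size $O(n)$ that uses only ordered inferences, demodulation and
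condensation. It yields a solution of size $O(n)$.
\end{enumerate}
\end{theorem}

\section{Completeness for Recursive Programs}\label{sec:recursion}

By Theorem~\ref{thm:complete}, recursion solves no additional specifications if
programs must be correct in all models of $\Ax$. It becomes useful when a sort is
read as an inductive datatype. So let $\Sigma$ have a sort $\nat$ with computable
symbols $0$ and $\suc$. A \emph{standard structure} is a model of $\Ax$ in which
every element of sort $\nat$ is the value of exactly one numeral
$\underline m=\suc^m0$. There are two ways to read ``a recursive program
exists'': its correctness may be provable by induction, or it may merely be
correct on standard structures.

\paragraph{Provable Realizability.}
We extend $\Lambda$ to a specification $\Lambda^{\mathrm{ind}}$. First, we close
$\Sigma_c$ under primitive recursion. For all program terms $p[\bar x]$ and
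$q[\bar x,n,z]$ of the same sort as $z$, possibly containing symbols added
before, we add a computable symbol $R$ with the axioms
\[
R(\bar x,0)\eqs p[\bar x],\qquad
R(\bar x,\suc n)\eqs q[\bar x,n,R(\bar x,n)].
\]
Second, we add the axioms $\suc n\neqs0$ and $\suc n\eqs\suc n'\to n\eqs n'$, and
the induction axioms for all formulas of the extended signature. Every standard
structure expands uniquely to a model of these axioms. The solutions for
$\Lambda^{\mathrm{ind}}$ are thus the primitive recursive programs whose
correctness is provable by first-order induction. Since
Theorem~\ref{thm:complete} allows countably many symbols and axioms, it applies
to $\Lambda^{\mathrm{ind}}$ and gives the following.

\begin{corollary}[Completeness Relative to Induction]\label{cor:induction}
For every simplification order and selection function, a fair \TSUP{} derivation
from $N(\Lambda^{\mathrm{ind}})$ contains an answer clause $\ans\square p$ if and
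only if some primitive recursive program for $\Lambda$ is provably correct by
induction. The ground instances of $p$ are then such programs.
\end{corollary}

\paragraph{Realizability on Standard Structures.}
If we assume only that a correct program exists, the answer depends on whether
there are uncomputable terms of sort $\nat$.

\begin{theorem}[Limits of Completeness]\label{thm:limits}
\begin{enumerate}
\item There is a computable sequence of finite specifications $\Lambda^e$,
$e\in\mathbb N$, each with a quantifier-free formula $F$ and with a constant of
sort $\nat$ as its only uncomputable symbol, such that the following holds. Each
$\Lambda^e$ is solved on standard structures by $0$ or by $\suc0$, but no
algorithm maps every $e$ to an effective procedure that solves $\Lambda^e$ on
standard structures.
\item There is an algorithm that, given a finite specification $\Lambda$ in which
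all ground $\Sigma^+$-terms of sort $\nat$ are computable, outputs an effective
procedure that solves $\Lambda$ on standard structures if any procedure does.
\end{enumerate}
\end{theorem}

By part~1, no calculus that is sound for standard structures and has recursively
enumerable derivations is complete under realizability, whatever induction rules
it has. Some further assumption, such as provability in
Corollary~\ref{cor:induction}, is therefore necessary. Part~2 shows that the
uncomputable constant in part~1 cannot be dispensed with. Its procedure calls
\TSUP{} at run time and is not meant as a practical program.

\section{Related Work}\label{sec:related}

\paragraph{Saturation-Based Synthesis.}
Attaching answers to clauses goes back to Green~\cite{Green}, and conditional
answers are central to the deductive approach of Manna and Waldinger~\cite{MW}.
Tammet~\cite{Tammet} proved completeness of a resolution calculus with
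conditional answers, including restrictions on their signature. The superposition
framework is due to Hozzov\'a et al.~\cite{SynSat}, and was extended to recursive
programs in~\cite{RecSynSat}. The closest work to ours is~\cite{HHKW}, from which
we take the problem, the notion of completeness and the format of answer clauses.
\SUPRA{} keeps the original signature and restricts the inferences. \TSUP{}
changes the signature and leaves the inferences unrestricted; the work of
$\mathsf{Abs}$ is done by the ordinary clauses $\mathsf{Eval}$ and
$\mathsf{Link}$. The SMT-based method of~\cite{Z3Syn} treats quantifier-free
specifications and is complete for theories with quantifier elimination.

\paragraph{Interpolation and Strategy Extraction.}
Jiang, Lin and Hung~\cite{JLH} synthesize a Boolean output by interpolating
between two copies of a negated specification. Hofferek et al.~\cite{Hofferek}
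treat $n$ Boolean outputs over uninterpreted functions with $2^n$ explicit
copies, after transforming a ground proof into a colourable, local-first one. For
two tags, the answer in $\mathsf{Sup}$ acts like the rules for local pivots in
Pudl\'ak's interpolation system~\cite{Pudlak}. In expansion calculi for
quantified Boolean formulas, literals are annotated with assignments, and partial
strategies are combined by comparing them with the annotation of the
pivot~\cite{SudaGleiss,SSWZ}. Our rule is a first-order counterpart of that
construction. What we add is the treatment of tags as terms, so that unification
ranges over infinitely many candidates, and the treatment of quantifiers and
equality without any proof transformation. Protecting variables by a function
such as $\rho$ is a technique from sort encodings~\cite{CLS}.

\paragraph{Related Completeness Results.}
The equivalence of (i) and (ii) in Theorem~\ref{thm:complete} is a form of the
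classical fact that a program scheme which terminates in all interpretations can
be unwound~\cite{KfouryPark}. Voronkov~\cite{Voronkov} showed that no logical
system allows all total recursive functions to be extracted from proofs, while
this is possible for partial ones. Part~1 of Theorem~\ref{thm:limits} uses the
standard diagonal argument to show that the obstacle persists under a
realizability assumption, even when a constant is a solution.

\section{Summary and Outlook}\label{sec:summary}

Synthesis with uncomputable symbols reduces to refuting a clause set of linear
size, and every superposition refutation of that set carries a program. As a
result, completeness holds for all orders and selection functions and under
standard redundancy elimination, and refutations can be exponentially shorter
than in \SUPRA. For recursive programs, completeness holds relative to induction
but not under realizability alone.

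We have not implemented \TSUP, and we do not claim that it is always faster than
\SUPRA. Tags make terms larger, and $\mathsf{Eval}$ and $\mathsf{Link}$ can
generate many inferences. Moreover, Corollary~\ref{cor:induction} enumerates
recursive definitions and induction formulas. It remains open how much of this
enumeration can be replaced by goal-directed rules such as those
of~\cite{RecSynSat}.

\appendix
\section*{Appendix}

\section{Proofs from Section~\ref{sec:calculus}}

\begin{proof}[of Lemma~\ref{lem:tags}]
The property holds in $N(\Lambda)$, because variable sides are wrapped in
$\iota$ or $\rho$. Substitutions preserve it, so we may apply $\sigma$ to the
premises first. Then $\mathsf{EqRes}$ and $\mathsf{Inst}$ create no new literal.
In $\mathsf{EqFac}$, both $t$ and $r$ have the tag of $s=l$. In $\mathsf{Sup}$,
if $s=l$, then $r$ has the tag of $s$. Otherwise $l$ is a proper subterm of $s$.
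It is a data term and codes have no data subterms, so it lies outside the tag of
$s$. Hence $s[r]$ has the same top symbol and tag as $s[l]$.\qed
\end{proof}

Rewriting can take place below a different tag. The next lemma shows that this
has no effect in $M^*$.

\begin{lemma}\label{lem:isolation}
Let $l$ and $r$ be non-variable data terms of the same sort with tag $w$, and let
$s[l]$ have tag $v$. If $v\beta\ne w\beta$, then $s[l]$ and $s[r]$ have the same
value in $M^*$ under $\beta$.
\end{lemma}

\begin{proof}
All subterms on the path from the root of $s$ to $l$ are non-variable data terms.
Let $s'$ be the first one whose tag under $\beta$ differs from $v\beta$. It exists
because $w\beta\ne v\beta$, and it is not the root. Its parent has tag $v\beta$
under $\beta$, and so uses the value of $s'$ only through $\pi_{v\beta}$. The
first component of that value is the tag of $s'$ under $\beta$, which does not
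change when $l$ is replaced with $r$. Hence $\pi_{v\beta}$ returns the default
element in both cases.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sound}]
\emph{Initial clauses.} Fix $M$ and $\beta$. The equations $\mathsf{Eval}$ and
$\mathsf{Dom}$ are true in $M^*$ by its definition, and their tag is their
answer. In $\mathsf{Link}$, if $[X]=[Y]$, then the answer has value $[v]$ and the
positive literal holds for $[v]$. Otherwise the answer has value $[w]$ and the
negative literal holds for $[w]$.

For $\mathsf{Spec}$, let $C\in N_0$ and let $M$ reject $[w]$. Define an assignment
$\gamma$ in $M$ by $\gamma(y)=[w]$ and $\gamma(x)=\pi_{w\beta}\beta(x)$ for
$x\ne y$. By induction on a $\Sigma^+$-term $t$, the map $\pi_{w\beta}$ sends the
value of $t^w$ under $\beta$ to the value of $t$ under $\gamma$. Hence each side
of a literal of $C^w$, including a side $\rho^wx$, has the value $(w\beta,m)$,
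where $m$ is the value under $\gamma$ of the corresponding side in $C$. As $M$
rejects $[w]$, some literal of $C$ is true under $\gamma$. Its translation holds
for $[w]$.

\emph{Substitution.} If $\ans Cp$ is valid, so is $\ans Cp\sigma$. Indeed, given
$\beta$, let $\beta'(x)$ be the value of $x\sigma$ under $\beta$. The literals,
tags and answer of $\ans Cp\sigma$ have the same values under $\beta$ as those of
$\ans Cp$ under $\beta'$. So we may assume that $\sigma$ has already been applied
to the premises of each rule.

\emph{Unary rules.} $\mathsf{Inst}$ keeps the set of literals, and
$\mathsf{EqRes}$ removes a false literal $s\neqs s$. In $\mathsf{EqFac}$, the
literals $s\eqs t$, $t\neqs r$ and $s\eqs r$ have the same tag, and if the first
is true, then so is one of the others.

\emph{The rule $\mathsf{Sup}$.} Let $m=[\ite(p\eqs w,q,p)]$ and let $M$ reject
$m$. We find a literal of the conclusion that holds for $m$.

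\emph{Case 1: $[p]\ne[w]$.} Then $m=[p]$, so a literal of the left premise holds
for $m$. It is not $l\eqs r$, whose tag has value $[w]\ne m$. Hence it is in $C$.

\emph{Case 2: $[p]=[w]$.} Then $m=[q]$, so a literal of the right premise holds
for $m$. If it is in $D$, we are done. Otherwise it is $s[l]\deqs t$, whose tag
$v$ satisfies $[v]=m$. The literal $s[r]\deqs t$ also has tag $v$, so it holds
for $m$ if $s[l]$ and $s[r]$ have the same value. If $v\beta\ne w\beta$, they do
by Lemma~\ref{lem:isolation}. If $v\beta=w\beta$, then $[p]=[w]=[v]=m$, so a
literal of the left premise holds for $m$. Either that literal is in $C$, or
$l\eqs r$ is true and $s[l]$ and $s[r]$ again have the same value.

\emph{Solutions.} If $\ans\square p$ is valid, then no $M$ rejects $M(p\beta)$,
whichever ground codes $\beta$ assigns. By~\eqref{eq:cnf},
$\Ax\models F[p\beta]$.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:size}]
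Let $C_1,\dots,C_m=\square$ be the clauses of the refutation, and let $\bar X_i$
list the code variables of $C_i$. We define functions $P_i(\bar X_i)$ in this
order. If $C_i$ is initial, the body of $P_i$ is its answer in $N(\Lambda)$. If
$C_i$ comes from $C_j$ by a unary rule, the body is $P_j(\bar X_j\sigma)$. If it
comes from $C_j$ and $C_k$ by $\mathsf{Sup}$, the body is
\[
\ite\bigl(P_j(\bar X_j\sigma)\eqs w\sigma,\ P_k(\bar X_k\sigma),\
P_j(\bar X_j\sigma)\bigr).
\]
In each body we replace the variables outside $\bar X_i$ with computable
constants. This substitution does not change $C_i$. By induction and
Theorem~\ref{thm:sound}, each $\ans{C_i}{P_i(\bar X_i)}$ is valid once the
definitions are unfolded. So $P_m$ is a solution. The terms $\bar X_j\sigma$
occur at disjoint positions of $C_j\sigma$, and $w\sigma$ also occurs there.
Hence each definition is linear in the size of its inference.\qed
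\end{proof}

\section{Orderings}

\begin{proof}[of Lemma~\ref{lem:order}]
With a ground data term $t$ we associate three objects.
\begin{enumerate}
\item Its \emph{erasure} $e(t)$ is the $\Sigma^+$-term given by
$e(\iota^wc)=c$, $e(\rho^ws)=e(s)$ and
$e(f^w(t_1,\dots,t_n))=f(e(t_1),\dots,e(t_n))$. We compare erasures by $\succ$.
\item Its \emph{skeleton} arises by deleting all arguments of code sorts. We
compare skeletons by an LPO with a well-founded total precedence in which the
symbols $\iota$ are below all others.
\item Its \emph{code list} is the list of the deleted arguments from left to
right. Terms with equal skeletons have lists of equal length, which we compare
lexicographically by $\succ$.
\end{enumerate}
Order ground data terms lexicographically by these triples. Order ground codes by
$\succ$, and put them below all data terms. This order $\succ'$ is well-founded.
It is total, since skeleton and code list determine a term. The erasure of a
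proper data subterm of $t$ is a subterm of $e(t)$, and its skeleton is a proper
subterm of the skeleton of $t$. This gives the subterm property.

For closure under contexts, replace one argument of a term with a larger one. If
the argument is a data term, the first component in which the two triples differ
stays the same, and it grows. If the argument is a tag, erasure and skeleton are
unchanged and the code list grows. If it is the second argument of $\iota$, the
erasure grows. Inside codes, we use that $\succ$ is closed under contexts.

For arbitrary terms, let $s\succ't$ if $s\theta\succ't\theta$ for all grounding
$\theta$. This is a simplification order. Finally, $e(t^w\theta)=t\theta'$, where
$y\theta'=w\theta$ and $x\theta'=e(x\theta)$ for $x\ne y$. So $s\succ t$ implies
$s^w\succ't^w$.\qed
\end{proof}

\section{Proofs from Section~\ref{sec:complete}}

\begin{proof}[of Lemma~\ref{lem:models}]
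Let $I$ be a model of the clauses of $N(\Lambda)$. For $w\in W$, define
\begin{align*}
M_w(\tau)&=\{\,I(t^w)\mid t\text{ is a ground $\Sigma^+$-term of sort }\tau\,\},\\
M_w(f)(\bar e)&=I(f)(I(w),\bar e).
\end{align*}
The domains are non-empty and closed under these functions, and
$M_w(t)=I(t^w)$ for all ground $t$.

By $\mathsf{Eval}$ and induction, $M_w(t)=I(\iota^wt)$ for every computable ground
term $t$. Hence, by $\mathsf{Link}$, a computable ground equation that is true in
$M_w$ is true in every $M_v$. So all the diagrams coincide.

Now let $C\in N_0$, and let $\gamma$ be an assignment in $M_w$ with
$\gamma(y)=M_w(w)=I(\iota^ww)$. Evaluate the $\mathsf{Spec}$ clause of $C$ in $I$,
mapping the tag variable to $I(w)$ and each $x\ne y$ to $\gamma(x)$. By
$\mathsf{Dom}$, the function $I(\rho)(I(w),\cdot)$ is the identity on the domains
of $M_w$. So each side of each literal has the value of the corresponding side of
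$C$ in $M_w$ under $\gamma$. The $\mathsf{Spec}$ clause is true in $I$, and
therefore $C$ is true under $\gamma$. Thus $M_w$ rejects $M_w(w)$.\qed
\end{proof}

\section{Proofs from Section~\ref{sec:separation}}

\begin{proof}[of Theorem~\ref{thm:separation}, part 1]
We use the following facts about \SUPRA{}~\cite[Section~4]{HHKW}. It starts from
$\ans Cy$ for $C\in N_0$. It applies superposition, equality resolution and
equality factoring to maximal literals, and on ground literals superposition and
factoring use the larger side. A conditional is introduced only by superposition
from a computable equation. Every other inference instantiates the answer of a
premise with conditional-free terms. The rule $\mathsf{Abs}$ needs a non-variable
proper subterm of a side of a literal. Finally, for every derived $\ans Cp$, the
universal closure of $C\lor F[p]$ is valid. Condensation preserves this property.

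All terms in clauses derived from $\Lambda_n$ are constants or variables, so
$\mathsf{Abs}$ never applies. Literals of sort $\mathsf{bit}$ are ground. Literals
of the output sort are negative and take part in no superposition. Call a clause
\emph{mixed} if it contains some $u_i$, and \emph{pure} otherwise. All initial
clauses are mixed.

As the order is partitioned, a maximal literal of sort $\mathsf{bit}$ in a mixed
clause has some $u_i$ as its larger side. So if one premise of a superposition is
mixed, the rewritten term is some $u_i$, both premises are mixed, and no
conditional is introduced. Inferences from pure premises have pure conclusions.
Call a pure answer clause a \emph{boundary clause} if it is inferred from mixed
premises. By induction, in mixed and boundary clauses the answer is $a$, $b$ or a
variable, and every literal of sort $\mathsf{bit}$ has the form $c\deqs\top$.

Every pure clause, and in particular $\square$, is a logical consequence of the
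boundary clauses. For $\varepsilon\in\{0,1\}^n$, let $M_\varepsilon$ interpret
both sorts as $\{0,1\}$, with $\top=1$, $a=1$, $b=0$, $\alpha_i=\varepsilon_i$ and
$u_i=\varepsilon_1+\dots+\varepsilon_i\bmod2$. In $M_\varepsilon$, the formula
$F[m]$ holds only if $m$ is the parity of $\varepsilon$.

For each $\varepsilon$ there are a boundary clause $\ans Cp$ and an assignment
$\nu$ under which $C$ is false in $M_\varepsilon$. The value of $p$ under $\nu$ is
then the parity of $\varepsilon$. Suppose that some $\alpha_j$ does not occur in
$C$, and flip $\varepsilon_j$. The pure clause $C$ stays false under $\nu$, and
the value of $p$ stays the same, but the parity changes. This contradicts the
validity of $C\lor F[p]$. So $C$ contains a literal $\alpha_j\deqs\top$ for every
$j$, and these literals are all false only in $M_\varepsilon$. Different
$\varepsilon$ therefore give different clauses.\qed
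\end{proof}

\begin{proof}[of Theorem~\ref{thm:separation}, part 2]
Give weight $2i+2$ to the code symbol $\alpha_i$, weight $2i+4$ to the tagged
symbol $u_i$, weight $2n+5$ to the tagged symbols $\alpha_i,\top,a,b$, and weight
$1$ to all other symbols and to variables. Let the code $b$ have higher precedence
than the code $a$. The resulting KBO orients $\mathsf{Eval}$ from left to right,
and
\[
u_i^b\succ u_i^a\succ\iota^b\alpha_i\succ\iota^a\alpha_i\succ u_{i-1}^b
\succ\dots\succ u_0^a\succ\iota^b\top\succ\iota^a\top.
\]
Select a negative literal with unifiable sides if there is one, and nothing
otherwise.

Demodulate the $\mathsf{Spec}$ clauses with $\mathsf{Eval}$. From now on $U_i^w$
denotes $u_i^w\eqs\iota^w\top$, and $B_i^w$ denotes
$\iota^w\alpha_i\eqs\iota^w\top$. The two clauses that contained $y$ become
$\neg U_n^w\lor\iota^ww\neqs\iota^wa$ and $U_n^w\lor\iota^ww\neqs\iota^wb$. From
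them, $\mathsf{EqRes}$ gives $\neg U_n^a$ and $U_n^b$.

We use two macro steps. To \emph{resolve} on an atom, we apply $\mathsf{Sup}$ to
its larger side and remove the resulting selected literal by $\mathsf{EqRes}$. To
\emph{transfer} a ground clause $B_i^c\lor C$ with $B_i^c$ strictly maximal, we
superpose it into the selected literal of $\mathsf{Link}$. This gives
$\iota^c\top\neqs\iota^cY\lor\iota^v\alpha_i\eqs\iota^vY\lor C$, and
$\mathsf{EqRes}$ yields $B_i^v\lor C$ with a variable $v$. In every resolution
below, the instantiated premises are ground, have no selected literals, and
contain the pivot once, as their largest atom. So all these inferences are
ordered.

Let $K_i^+=U_i^b\lor U_i^a$ and $K_i^-=\neg U_i^b\lor\neg U_i^a$. We derive both
for $i=n-1,\dots,0$.

\emph{Start.} Resolving $U_n^b$ with (X1) and (X2), and $\neg U_n^a$ with (X3) and
(X4), gives
\[
B_n^b\lor U_{n-1}^b,\qquad\neg B_n^b\lor\neg U_{n-1}^b,\qquad
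\neg B_n^a\lor U_{n-1}^a,\qquad B_n^a\lor\neg U_{n-1}^a.
\]
Transfer the first and resolve with the third to get $K_{n-1}^+$. Transfer the
fourth and resolve with the second to get $K_{n-1}^-$.

\emph{Step from $i$ to $i-1$.} Resolve $K_i^+$ twice with (X1), first on $U_i^b$
and then on $U_i^a$. Do the same for $K_i^+$ with (X2), for $K_i^-$ with (X3), and
for $K_i^-$ with (X4). For each $K\in\{K_{i-1}^+,K_{i-1}^-\}$, this gives
\[
B_i^b\lor B_i^a\lor K\qquad\text{and}\qquad\neg B_i^b\lor\neg B_i^a\lor K.
\]
Transfer the left clause to $B_i^v\lor B_i^a\lor K$, condense this to
$B_i^a\lor K$, and transfer again to get $B_i^v\lor K$. Use the latter to resolve
away $\neg B_i^b$ and then $\neg B_i^a$ from the right clause. Condensing the
result $K\lor K\lor K$ gives $K$.

\emph{End.} Resolving $K_0^+$ twice with $\neg U_0^w$ gives $\square$.

There are $O(n)$ inferences, each of bounded size. Corollary~\ref{cor:size} gives
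the bound on the solution.\qed
\end{proof}

\section{Proofs from Section~\ref{sec:recursion}}

\begin{proof}[of Theorem~\ref{thm:limits}, part 1]
Let $\varphi_e$ be the $e$-th partial recursive function. Let $h(e,j)=m+1$ if $j$
encodes a halting computation of $\varphi_e(e)$ with result $m$, and $h(e,j)=0$
otherwise. By Kleene's normal form theorem, $h$ is primitive recursive. Let
$\Sigma_c$ consist of $0$, $\suc$ and the finitely many symbols in a primitive
recursive definition of $h$, and let $\Ax$ be their defining equations. Add an
uncomputable constant $k$ of sort $\nat$, and put
\[
\Lambda^e=\langle\Sigma_c,\ \Ax,\ h(\underline e,k)\neqs\suc y\rangle.
\]
Up to isomorphism, the standard structures differ only in the value of $k$, which
can be any natural number. They share one diagram, and it is decidable. An output
$m$ is correct on all of them exactly if $\varphi_e(e)$ is undefined or differs
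from $m$. So $0$ or $\suc0$ solves $\Lambda^e$ on standard structures.

Suppose that an algorithm maps each $e$ to an effective procedure solving
$\Lambda^e$ on standard structures. Run that procedure against the common diagram
and evaluate the term it returns. This defines a total recursive function $g$
such that $g(e)\ne\varphi_e(e)$ whenever $\varphi_e(e)$ is defined. For an index
$e$ of $g$, this is a contradiction.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:limits}, part 2]
For a standard structure $M$, let
$\Lambda_M=\langle\Sigma_c,\Ax\cup\Diag(M),F\rangle$, with the clausal form
$N_0\cup\Diag(M)$. The algorithm outputs the following procedure. On $M$, it runs
a fair \TSUP{} derivation from $N(\Lambda_M)$ with a fixed LPO and no selection.
It obtains the literals of $\Diag(M)$ one at a time by asking questions. When
$\ans\square p$ appears, it evaluates a ground instance of $p$ and returns the
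leaf reached. The procedure is effective. Its result is correct by
Theorem~\ref{thm:sound}, because $M\models\Ax\cup\Diag(M)$.

It remains to prove termination. Suppose that some procedure $Q$ solves $\Lambda$
on standard structures, and let $t$ be its result on $M$. We claim that $t$ is a
solution for $\Lambda_M$. Otherwise, by~\eqref{eq:cnf}, some $\Sigma^+$-structure
with diagram $\Diag(M)$ rejects its value of $t$. Clauses are universal, so the
substructure $M'$ formed by the values of ground terms does so too, and it has the
same diagram. By~\eqref{eq:cnf}, $M'\models\Ax$ and $M'\not\models F[t]$.

By hypothesis, each element of $M'(\nat)$ is the value of a computable ground
term. According to $\Diag(M)$, this term equals exactly one numeral. Thus $M'$ is
standard. But $Q$ has the same run on $M'$ as on $M$ and returns $t$, a
contradiction. So $\Lambda_M$ is realizable, and the derivation reaches
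$\ans\square p$ by Theorem~\ref{thm:complete}.\qed
\end{proof}

\end{document}
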